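\documentclass[10pt]{article}

\usepackage{hyperref}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HS}{\operatorname{HS}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cx}{\leq_{\mathrm{cx}}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{Reverse Gaussian Comparisons for the Entropy of Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We bound the entropy of a sum of independent random vectors from above by its Gaussian counterpart, plus an explicit remainder. The bound holds in every dimension and at every signal-to-noise ratio. It needs no convexity, and one summand may be discrete. The remainder vanishes when that summand is dominated by a Gaussian in convex order. The method also yields a sub-Gaussian comparison theorem for entropy, and shows that a disproved conjecture of Costa, Nair, Ng and Wang on the Gaussian Z-interference channel becomes true once its moment constraint is replaced by a convex-order constraint.
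\end{abstract}

\section{Introduction}

Most sharp entropy inequalities on Euclidean space say that a sum has at least as much entropy as it would if the summands were Gaussian. Aras and Courtade \cite{AC} showed that the entropy power inequality, the Brunn--Minkowski inequality, the Zamir--Feder inequality and the Brascamp--Lieb and Barthe inequalities all follow from one comparison of this kind. They also noted that some inequalities used in converse proofs seem to lie outside its reach.

Converses for channels with interference need a bound in the other direction. If a signal $Y$ is received in an independent disturbance $X$, the rate to be controlled is
$$
I(Y;X+Y)=h(X+Y)-h(X),
$$
and now neither summand is known to be Gaussian. For Gaussian $Y$, a sharp bound is available. Let $J(X)$ be the Fisher information matrix of $X$. The de Bruijn identity and Stam's inequality (see \cite{DCT}, and compare Costa \cite{CostaEPI}) give
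\begin{align}
h(X+Y)-h(X)\leq \frac12\log\det\big(\id+KJ(X)\big),\qquad Y\sim N(0,K), \label{eq:costa}
\end{align}
with equality for Gaussian $X$. It is tempting to expect \eqref{eq:costa} for every $Y$ of covariance $K$, but this is false. A related failure led Liu \cite{Liu} to disprove the Gaussian extremality conjecture that Costa, Nair, Ng and Wang \cite{CNNW} had proposed as a route to the capacity region of the Gaussian Z-interference channel.

Our aim is to find a form of \eqref{eq:costa} that survives for arbitrary $Y$. We show that it holds up to a remainder which measures how quickly $Y$ becomes Gaussian along the heat flow. Moreover, the remainder may be computed for any vector that dominates $Y$ in convex order. Thus \eqref{eq:costa} holds as written whenever $Y$ is dominated by $N(0,K)$. We also obtain a comparison that involves no Fisher information: for any $X$ and any independent $1$-sub-Gaussian $Y$,
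\begin{align}
h(X+Y)-h(X)\leq 2\Big(h\big(X+\tfrac{1}{\sqrt2}Z\big)-h(X)\Big),\qquad Z\sim N(0,\id). \label{eq:introSG}
\end{align}

The closest earlier results that we know require regularity of $Y$, or give up sharpness. Efroimovich's inequality \cite{Efroimovich} and Courtade's reverse entropy power inequality \cite{CourtadeStrong} are sharp for Gaussians, but involve $J(Y)$ and say nothing when $Y$ is discrete. Aras, Lee, Pananjady and Courtade \cite{ALPC} removed $J(Y)$ for log-concave $Y$, with a bound that Gaussians do not attain. The reverse entropy power inequality of Bobkov and Madiman \cite{BM} needs convexity of both summands and holds up to a constant. The transport estimates of Polyanskiy and Wu \cite{PW} allow general $Y$, but are linear rather than quadratic in its size. As for \eqref{eq:introSG}, van Handel \cite{vanHandel} proved that sub-Gaussian vectors are dominated in convex order by a multiple of a Gaussian, and Hua, Song and Tudose \cite{HST} represented dominated vectors as sums of dependent Gaussians. These results do not directly give \eqref{eq:introSG}, because entropy is not monotone in convex order (Example \ref{ex:convex}). Convex order also appears, in a different role, in Courtade's entropic form of the Gaussian correlation inequality \cite{CourtadeMinorants}.

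We do not determine the capacity region of the Z-interference channel, which is the problem behind this work. What we obtain is a bound, for all channel parameters, on the possible gain over Gaussian signaling in terms of the second user's input alone.

Section \ref{sec:main} states the main result and illustrates it, and Section \ref{sec:proof} contains the proof. Section \ref{sec:subgaussian} proves \eqref{eq:introSG}, Section \ref{sec:Z} treats the interference channel, and Section \ref{sec:closing} lists what remains open.

\section{Main Result}\label{sec:main}

All random vectors have finite second moments, and logarithms are natural. We write $\mathcal{P}(\R^n)$ for the random vectors in $\R^n$ with finite entropy. Throughout, $Z$ and $Z'$ are standard Gaussian vectors, independent of each other and of everything else. If $X$ has a density $f$ with $\sqrt f\in H^1(\R^n)$, its \emph{score} is $\rho:=-\nabla\log f(X)$ and its Fisher information matrix is $J(X):=\EE[\rho\rho^T]$. In that case $J(X)$ is positive definite and $X\in\mathcal{P}(\R^n)$. Inequalities between symmetric matrices refer to the semidefinite order.

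We write $Y\cx W$ if $\EE\varphi(Y)\leq\EE\varphi(W)$ for all convex $\varphi$. By Strassen's theorem \cite{Strassen}, this is equivalent to the existence of a coupling with $\EE[W|Y]=Y$.

For $V$ with nonsingular covariance, its \emph{non-Gaussianness} is
$$
D(V):=\frac12\log\det\big(2\pi e\Cov(V)\big)-h(V)\in[0,+\infty].
$$
This is the relative entropy from $V$ to the Gaussian with the same mean and covariance. It is therefore invariant under invertible linear maps, and does not increase when an independent Gaussian is added. For $W$ with covariance $K>0$ and a matrix $M>0$, define the {\bf integrated non-Gaussianness}
$$
\Delta(W;M):=\int_0^\infty D\big(W+\sqrt s\,M^{1/2}Z\big)\,ds,\qquad \Delta(W):=\Delta(W;K).
$$
It vanishes for Gaussian $W$. The monotonicity of $D$ and a change of variables show that
\begin{align}
M\geq cK \text{ with } c>0\quad\Longrightarrow\quad \Delta(W;M)\leq \Delta(W)/c. \label{eq:mono}
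\end{align}

\begin{theorem}\label{thm:main}
Let $X,Y$ be independent random vectors in $\R^n$, and let $J$ be a matrix with $J(X)\leq J$. If $Y\cx W$, where $W$ is centered with covariance $K>0$, then
\begin{align}
h(X+Y)-h(X)\leq\frac12\log\det(\id+KJ)+\Delta(W;K+KJK). \label{eq:main}
\end{align}
Equality holds when $X\sim N(0,J^{-1})$ and $Y,W\sim N(0,K)$.
\end{theorem}

\begin{remark}
By \eqref{eq:mono}, the remainder is at most $\Delta(W)/(1+\lambda)$, where $\lambda$ is the smallest eigenvalue of $KJ$. In particular it is at most $\Delta(W)$, which does not depend on $X$.
\end{remark}

The two extreme choices of $W$ are both of interest. A Gaussian $W$ removes the remainder and gives an exact comparison, in which one pair of Gaussians serves for all linear maps.

\begin{corollary}\label{cor:comparison}
Let $X,Y$ be independent, with $J(X)$ finite and $Y\cx N(0,K)$ for some $K\geq0$. Let $X^*\sim N(0,J(X)^{-1})$ and $Y^*\sim N(0,K)$ be independent. For every surjective linear map $B$, and every linear map $C$ with the same codomain,
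\begin{align}
h(BX+CY)-h(BX)\leq h(BX^*+CY^*)-h(BX^*). \label{eq:comparison}
\end{align}
\end{corollary}
\begin{proof}
We have $J(BX)\leq(BJ(X)^{-1}B^T)^{-1}=J(BX^*)$; see Section \ref{sec:fisher}. Also, $CY\cx N(0,CKC^T+\eta\id)$ for each $\eta>0$. Apply Theorem \ref{thm:main} to $BX$ and $CY$, and let $\eta\to0$.
\end{proof}

The hypothesis on $Y$ holds for every conditional expectation of a $N(0,K)$ vector. It holds with $K=\frac\pi2\id$ for independent centered coordinates in $[-1,1]$, and by Harg\'e's theorem \cite{Harge} for centered densities $e^{-U}$ with $\nabla^2U\geq K^{-1}$. In the last case, the trace form of the bound can also be derived from Efroimovich's inequality and Caffarelli's contraction theorem. That argument needs a Lipschitz parametrization of $Y$ by a Gaussian, which the first two cases need not have.

The other choice, $W=Y$, gives a reverse entropy power inequality with no structural assumption. Write $N(X):=e^{2h(X)/n}$.

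\begin{corollary}\label{cor:reverse}
For independent $X,Y$ in $\R^n$ with $J(X)$ finite and $\Cov(Y)=K>0$,
$$
N(X+Y)\leq N(X)\Big(1+\frac{\Tr(KJ(X))}{n}\Big)e^{2\Delta(Y)/n}.
$$
\end{corollary}
\begin{proof}
Center $Y$, take $W=Y$ in Theorem \ref{thm:main}, and use \eqref{eq:mono} and the AM--GM inequality.
\end{proof}

We show in Proposition \ref{prop:size} that $\Delta(Y)$ is finite whenever $Y$ has a finite fourth moment, even if $Y$ is discrete, and that it is at most half the squared Stein discrepancy of $Y$.

The next two examples explain why Theorem \ref{thm:main} takes the form it does.

\begin{example}[A covariance constraint is not enough]
Let $X$ have density $\frac2\pi\cos^2x$ on $[-\frac\pi2,\frac\pi2]$, so that $J(X)=4$. Let $Y$ equal $0$ with probability $1-p$, and $\pm\pi$ with probability $p/2$ each. Then $X+Y$ determines $Y$, so the left side of \eqref{eq:costa} is at least $p\log(1/p)$. With $K=\operatorname{Var}(Y)$, the right side is at most $2\pi^2p$. Thus \eqref{eq:costa} fails by an unbounded factor as $p\to0$.
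\end{example}

\begin{example}[Convex order does not order entropies]\label{ex:convex}
Let $Y$ be uniform on $[-\frac12,\frac12]$, so that $Y\cx Z$, and let $X$ be uniform on $\{1,\dots,m\}$. Then $h(X+Y)=\log m$. Separating integer and fractional parts gives
$$
h(X+Z)\leq H(X+\lfloor Z\rfloor)+h(Z-\lfloor Z\rfloor)=\log m+h(Z-\lfloor Z\rfloor)+o(1),\qquad m\to\infty.
$$
The fractional part of $Z$ is not uniform, so $h(X+Y)>h(X+Z)$ for large $m$. Hence \eqref{eq:comparison} cannot be proved by first replacing $Y$ with $Y^*$.
\end{example}

\section{Proof of the Main Result}\label{sec:proof}

The first subsection collects three tools. The second proves Theorem \ref{thm:main} when $X$ has a Gaussian summand. The third removes that assumption and estimates the remainder.

\subsection{Preliminaries}

\subsubsection{Fisher information}\label{sec:fisher}
We use the following standard facts; see \cite{DCT,Carlen}.
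\begin{enumerate}[(F1)]
\item If $B$ is surjective and $LB^T=\id$, then the score of $BX$ is $\EE[L\rho|BX]$. Choosing the best $L$ gives $J(BX)\leq(BJ(X)^{-1}B^T)^{-1}$. Likewise, $J(X+V)\leq J(X)$ for $V$ independent of $X$.
\item If $S=V+G$ with $G\sim N(0,R)$ independent of $V$ and $R>0$, then the score $\sigma$ of $S$ satisfies $\EE[G|S]=R\sigma$.
\item (de Bruijn) The function $r\mapsto h(X+\sqrt rZ)$ is concave, with derivative $\frac12\Tr J(X+\sqrt rZ)$. For $G\sim N(0,R)$ independent of $X$, we have $h(X+G)-h(X)\leq\frac12\Tr(RJ(X))$.
\item (Cram\'er--Rao) $\Cov(X)\geq J(X)^{-1}$.
\end{enumerate}

\subsubsection{Differentiating the entropy}

\begin{lemma}\label{lem:derivative}
Fix $\epsilon>0$. Let $(U_t)$ be a family of random vectors, indexed by an interval and independent of $Z'$. Put $S_t:=U_t+\sqrt\epsilon Z'$, and let $\sigma_t$ be its score. If $t\mapsto U_t$ is continuous in $L^2$, then $t\mapsto h(S_t)$ is continuous. On any open interval where $t\mapsto U_t$ is $C^1$ in $L^2$, the function $t\mapsto h(S_t)$ is locally Lipschitz and
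$$
\frac{d}{dt}h(S_t)=\EE\langle\sigma_t,\dot U_t\rangle\qquad\text{for a.e.\ }t.
$$
\end{lemma}
\begin{proof}
Let $f_t$ be the density of $S_t$. Then
$$
-\nabla^2\log f_t(x)=\epsilon^{-1}\id-\epsilon^{-2}\Cov(U_t|S_t=x)\leq\epsilon^{-1}\id.
$$
Nonnegativity of relative entropy and Taylor's formula give, for all $t,t'$,
$$
h(S_{t'})\leq-\EE\log f_t(S_{t'})\leq h(S_t)+\EE\langle\sigma_t,U_{t'}-U_t\rangle+\frac1{2\epsilon}\EE|U_{t'}-U_t|^2.
$$
By (F2), $\EE|\sigma_t|^2\leq n/\epsilon$. Using the display for both orders of $t,t'$ proves the continuity and Lipschitz claims. At a point of differentiability, letting $t'\to t$ from each side identifies the derivative.
\end{proof}

\subsubsection{The information needed to predict a dominated vector}

The next lemma is Shannon's lower bound on the rate-distortion function, transferred along a martingale coupling. It is the only place in the proof where convex order matters.

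\begin{lemma}\label{lem:shannon}
Let $V'$ be centered with covariance $\diag(1/a_1,\dots,1/a_n)$ and $D(V')<\infty$. Suppose that $\EE[V'|V]=V$, that $V'-V-S$ is a Markov chain, and that $I(V;S)<\infty$. Put $\hat V:=\EE[V|S]$ and $q_i:=a_i\EE\hat V_i^2$. Then $q_i<1$ for each $i$, and
$$
-\frac12\sum_{i=1}^n\log(1-q_i)\leq I(V;S)+D(V').
$$
\end{lemma}
\begin{proof}
The assumptions give $\EE[V'|S]=\hat V$, so that $\EE(V'_i-\hat V_i)^2=(1-q_i)/a_i$. By data processing and the maximum entropy property of Gaussians,
$$
I(V;S)\geq h(V')-h(V'|S)\geq\frac12\sum_i\log\frac{2\pi e}{a_i}-D(V')-\frac12\sum_i\log\frac{2\pi e(1-q_i)}{a_i}. \qedhere
$$
\end{proof}

\subsection{The comparison for smoothed vectors}

\begin{proposition}\label{prop:smoothed}
Theorem \ref{thm:main} holds if $X=X_0+\sqrt\epsilon Z'$ for some $\epsilon>0$, where $X_0$ is independent of $Y$.
\end{proposition}

Here is the idea. We deform $Y$ to zero by adding Gaussian noise and shrinking. The path has the marginals of a F\"ollmer process \cite{Follmer}, with each coordinate run at its own speed. Along it, the derivative of the entropy involves the score of the sum, about which we know nothing. The path is chosen so that the score can be eliminated by completing a square. What is left is the accuracy with which the signal can be predicted from the sum, and Lemma \ref{lem:shannon} bounds this by the very mutual information we are estimating. The result is a linear differential inequality, which is an equality for Gaussians.

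\begin{proof}
We may assume the remainder in \eqref{eq:main} is finite. The statement is invariant under invertible linear maps, and such a map preserves the existence of a summand $\sqrt\epsilon Z'$ if we decrease $\epsilon$. So we may assume that $K=\id$ and $J=\diag(j_1,\dots,j_n)$. Realize $(Y,W)$ with $\EE[W|Y]=Y$, independently of $(X_0,Z,Z')$.

For $s\geq0$, set
$$
m_i:=1+j_i,\qquad a_i:=\frac1{1+sm_i},\qquad w_i:=1+a_ij_i=(1+s)m_ia_i,
$$
and let $M:=\diag(m_i)=K+KJK$ and $A:=\diag(a_i)$. Define
$$
V:=Y+\sqrt sM^{1/2}Z,\qquad V':=W+\sqrt sM^{1/2}Z,\qquad S:=X+AV.
$$
We will compare the functions
$$
g(s):=h(S)-h(X)=I(V;S),\qquad g^*(s):=\frac12\sum_i\log w_i.
$$
With $d(s):=D(V')$, the claim is that $g(0)-g^*(0)\leq\int_0^\infty d(s)\,ds$.

\smallskip
\noindent\emph{Step 1: eliminating the score.} Let $\sigma$ be the score of $S$, and let $\hat V:=\EE[V|S]$. The Gaussian summand $G:=\sqrt sAM^{1/2}Z$ of $S$ has independent coordinates with variances $r_i:=sm_ia_i^2$. By (F2), $\EE[\sigma_iG_i]=r_i\EE\sigma_i^2$. Since $\dot a_i=-m_ia_i^2$, we have
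$$
\frac{d}{ds}(AV)_i=-m_ia_i^2V_i+\frac{G_i}{2s},\qquad s>0.
$$
Therefore Lemma \ref{lem:derivative} gives, for a.e.\ $s$,
$$
-\dot g(s)=\sum_im_ia_i^2\Big(\EE[\sigma_i\hat V_i]-\frac12\EE\sigma_i^2\Big)\leq\frac12\sum_im_ia_i^2\,\EE\hat V_i^2.
$$
In terms of $q_i:=a_i\EE\hat V_i^2$, this reads
\begin{align}
-(1+s)\dot g(s)\leq\frac12\sum_iw_iq_i. \label{eq:step1}
\end{align}

\smallskip
\noindent\emph{Step 2: closing the inequality.} The vector $V'$ has covariance $\diag(1/a_i)$, and $\EE[V'|V]=V$ because $\EE[V'|Y,Z]=V$. Since $X$ is independent of $(V,V')$, the chain $V'-V-S$ is Markov. Thus Lemma \ref{lem:shannon} applies for $s>0$. Next, the inequality $\log x\leq x-1$ at $x=w_i(1-q_i)$ gives
$$
w_iq_i\leq w_i-1-\log w_i-\log(1-q_i).
$$
Summing over $i$ and using Lemma \ref{lem:shannon} in \eqref{eq:step1}, we find
$$
-(1+s)\dot g(s)\leq\frac12\sum_i(w_i-1)+g(s)-g^*(s)+d(s).
$$
On the other hand, direct differentiation gives
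$$
-(1+s)\dot g^*(s)=\frac12\sum_i\frac{(1+s)m_ia_i^2j_i}{w_i}=\frac12\sum_i(w_i-1).
$$
Subtracting, we obtain
$$
-\frac{d}{ds}\Big[(1+s)\big(g(s)-g^*(s)\big)\Big]\leq d(s)\qquad\text{for a.e.\ }s>0.
$$
By Lemma \ref{lem:derivative}, $g$ is locally Lipschitz on $(0,\infty)$ and continuous at $0$. Hence, for every $T>0$,
\begin{align}
g(0)-g^*(0)\leq(1+T)\big(g(T)-g^*(T)\big)+\int_0^Td(s)\,ds. \label{eq:integrated}
\end{align}

\smallskip
\noindent\emph{Step 3: the boundary term.} Since $S=X+G+AY$, we can write
$$
g(s)=\big(h(X+G)-h(X)\big)+I(Y;S).
$$
By (F3) and $r_i\leq a_i$, the first term is at most $\frac12\sum_ia_ij_i$. By data processing and $\Cov(Y)\leq\id$, the second is at most
$$
I(Y;AY+\sqrt\epsilon Z')\leq\frac1{2\epsilon}\sum_ia_i^2.
$$
Finally, $g^*(s)\geq\frac12\sum_ia_ij_i-\frac14\sum_ia_i^2j_i^2$. As $a_i\leq1/s$, we conclude that $g(s)-g^*(s)\leq Cs^{-2}$ for a constant $C$ independent of $s$. Letting $T\to\infty$ in \eqref{eq:integrated} completes the proof.
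\end{proof}

\subsection{Proof of Theorem \ref{thm:main}, and the size of the remainder}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X_\epsilon:=X+\sqrt\epsilon Z'$. By (F1), $J(X_\epsilon)\leq J$, so Proposition \ref{prop:smoothed} bounds $h(X_\epsilon+Y)-h(X_\epsilon)$ by the right side of \eqref{eq:main}. Now $h(X+Y)\leq h(X_\epsilon+Y)$, while $h(X_\epsilon)\leq h(X)+\frac\epsilon2\Tr J$ by (F3). Let $\epsilon\to0$. The equality statement is a direct computation.
\end{proof}

Since $\Delta(W)$ is invariant under invertible affine maps, it suffices to estimate it for centered $W$ with identity covariance. A \emph{Stein kernel} for such a $W$ is a matrix-valued function $\tau$ with $\EE\langle W,b(W)\rangle=\EE\langle\tau(W),\nabla b(W)\rangle_{\HS}$ for all smooth test fields $b$.

\begin{proposition}\label{prop:size}
Let $W$ be centered with identity covariance.
\begin{enumerate}[(i)]
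\item If $\EE|W|^4<\infty$, then $\Delta(W)<\infty$.
\item If $W$ has a Stein kernel $\tau$, then $\Delta(W)\leq\frac12\EE\|\tau(W)-\id\|_{\HS}^2$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) With $t=1/s$, we have $D(W+\sqrt sZ)=\frac n2\log(1+t)-I(W;\sqrt tW+Z)$. This is integrable near $s=0$. The mutual information has first derivative $n/2$ at $t=0$. Its second derivative is $-\frac12\EE\|\Cov(W|\sqrt tW+Z)\|_{\HS}^2$ by \cite{GSV,PP}, which is at least $-\frac12\EE|W|^4$. Thus $D(W+\sqrt sZ)\leq\EE|W|^4/(4s^2)$.

(ii) We follow an estimate of Ledoux, Nourdin and Peccati \cite{LNP}. Let $W_a:=\sqrt aW+\sqrt{1-a}Z$, with score $\sigma_a$. The Stein identity and Gaussian integration by parts give
$$
W_a-\sigma_a=\frac a{\sqrt{1-a}}\,\EE\big[(\tau(W)-\id)Z\,\big|\,W_a\big].
$$
Hence $\mathcal I(a):=\EE|W_a-\sigma_a|^2\leq\frac{a^2}{1-a}\EE\|\tau(W)-\id\|_{\HS}^2$. By de Bruijn's identity, $D(W_a)=\int_0^a\frac{\mathcal I(b)}{2b}\,db$. Substituting $s=(1-a)/a$ and using Tonelli's theorem, we get
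$$
\Delta(W)=\int_0^1\frac{D(W_a)}{a^2}\,da=\int_0^1\frac{1-b}{2b^2}\,\mathcal I(b)\,db\leq\frac12\EE\|\tau(W)-\id\|_{\HS}^2. \qedhere
$$
\end{proof}

The squared Stein discrepancy of a normalized sum of $m$ i.i.d.\ vectors is at most $1/m$ times that of one summand \cite{LNP}. So, if the summands have finite Stein discrepancy, their normalized sum satisfies \eqref{eq:costa} up to an error $O(1/m)$, uniformly over all disturbances $X$.

\section{Application: a sub-Gaussian comparison for entropy}\label{sec:subgaussian}

Call $Y$ \emph{sub-Gaussian with proxy} $K>0$ if $\EE e^{\langle v,Y\rangle}\leq e^{\langle v,Kv\rangle/2}$ for all $v$. This is weaker than $Y\cx N(0,K)$. Running the argument of Section \ref{sec:proof} along a different path gives a comparison under this hypothesis, with no regularity imposed on $X$.

\begin{theorem}\label{thm:subgaussian}
Let $X\in\mathcal P(\R^n)$, and let $Y$ be independent of $X$ and sub-Gaussian with proxy $K$. If $G\sim N(0,K/2)$ is independent of $X$, then
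\begin{align}
h(X+Y)+h(X)\leq2\,h(X+G). \label{eq:SG}
\end{align}
\end{theorem}

When $Y\sim N(0,K)$, we can write $Y$ as a sum of two independent copies of $G$, and \eqref{eq:SG} is then the submodularity of entropy for independent sums \cite{KM}. The theorem says that every sub-Gaussian vector obeys the same bound, even though it usually has no such decomposition. Taking $Y\sim N(0,K)$ and $X\sim N(0,T\id)$ with $T\to\infty$ shows that the covariance $K/2$ cannot be replaced by a smaller multiple of $K$.

\begin{proof}
We may take $K=\id$. It suffices to treat $X=X_0+\sqrt\epsilon Z'$. Indeed, adding $\sqrt\epsilon Z'$ to $X$ increases the left side of \eqref{eq:SG}, and the right side is continuous as $\epsilon\to0$.

For $a\in[0,1]$, set
$$
r(a):=\frac{1-a^2}2,\qquad S_a:=X+aY+\sqrt{r(a)}\,Z,\qquad \psi(r):=h(X+\sqrt rZ),
$$
and let $g(a):=I(Y;S_a)=h(S_a)-\psi(r(a))$. Write $\sigma$ for the score of $S_a$, and $\hat Y:=\EE[Y|S_a]$.

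In place of Lemma \ref{lem:shannon} we use the decoupling bound of \cite{RussoZou,XuRaginsky}, which is also the key estimate in the Bayesian proof of van Handel's theorem in \cite{KCA}. Apply the Donsker--Varadhan formula to the function $\langle Y,\hat Y\rangle-\frac12|\hat Y|^2$ of $(Y,S_a)$. Its exponential has mean at most one under the product of the marginals, so
$$
\EE|\hat Y|^2\leq2g(a).
$$
By Lemma \ref{lem:derivative} and (F2), for a.e.\ $a\in(0,1)$,
$$
\frac d{da}h(S_a)=\EE\langle\sigma,\hat Y\rangle-\frac a2\EE|\sigma|^2\leq\frac{\EE|\hat Y|^2}{2a}\leq\frac{g(a)}a.
$$
Since $\dot r(a)=-a$, it follows that $\dot g(a)\leq g(a)/a+a\psi'(r(a))$. Equivalently,
$$
\frac d{da}\frac{g(a)}a\leq\psi'(r(a)).
$$
As before, $g(a)\leq I(Y;aY+\sqrt\epsilon Z')\leq na^2/(2\epsilon)$, so $g(a)/a\to0$ as $a\to0$. By concavity of $\psi$, the function $a\mapsto\psi'(r(a))$ is nondecreasing. Integrating and using Chebyshev's integral inequality, we conclude that
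$$
h(X+Y)-h(X)=g(1)\leq\int_0^1\psi'(r(a))\,da\leq\int_0^12a\,\psi'(r(a))\,da=2\big(\psi(1/2)-\psi(0)\big). \qedhere
$$
\end{proof}

The error of an optimal Euclidean test channel is conditionally sub-Gaussian. This lets us trade the hypothesis on $Y$ for its rate-distortion function $R_Y(\delta):=\inf\{I(Y;U):\EE|Y-U|^2\leq\delta\}$.

\begin{corollary}\label{cor:RD}
Let $X\in\mathcal P(\R^n)$, and let $Y$ be bounded and independent of $X$. For each $t>0$, there is a minimizer $\delta_t$ of $\delta\mapsto R_Y(\delta)+\delta/(2t)$ such that
$$
h(X+Y)-h(X)\leq R_Y(\delta_t)+2\Big(h\big(X+\sqrt{t/2}\,Z\big)-h(X)\Big).
$$
\end{corollary}
\begin{proof}
For a probability measure $\mu$ on $\R^n$, let $p_\mu(y):=\int e^{-|y-u|^2/2t}\,d\mu(u)$. Choose $\mu$ to maximize $\EE\log p_\mu(Y)$. A maximizer exists, since projecting onto the compact convex hull of the support of $Y$ does not decrease the objective. First-order optimality gives
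$$
c(u):=\EE\Big[\frac{e^{-|Y-u|^2/2t}}{p_\mu(Y)}\Big]\leq1\qquad\text{for all }u\in\R^n.
$$
Since $\int c\,d\mu=1$, equality holds $\mu$-a.e. Given $Y=y$, draw $U$ from $e^{-|y-u|^2/2t}d\mu(u)/p_\mu(y)$, independently of $X$. Then $U\sim\mu$, and by the Gibbs variational principle $U$ minimizes $I(Y;U)+\EE|Y-U|^2/(2t)$. Thus $\delta_t:=\EE|Y-U|^2$ is a minimizer as claimed, and $I(Y;U)=R_Y(\delta_t)$. For $\mu$-a.e.\ $u$ and all $v$,
$$
\EE\big[e^{\langle v,Y-u\rangle}\,\big|\,U=u\big]=c(u+tv)\,e^{t|v|^2/2}\leq e^{t|v|^2/2}.
$$
Now use $h(X+Y)\leq I(Y;U)+h(X+Y|U)$, and apply Theorem \ref{thm:subgaussian} conditionally on $U$.
\end{proof}

\section{Application: the Gaussian Z-interference channel}\label{sec:Z}

In its degraded form \cite{CostaIC}, the weak Gaussian Z-interference channel has inputs $X_1,X_2\in\R^n$ and outputs
$$
Y_1=X_1+Z_1,\qquad Y_2=X_1+X_2+Z_1+Z_2.
$$
Here $Z_i\sim N(0,N_i\id)$ with $N_i>0$, and $X_1,X_2,Z_1,Z_2$ are independent. Put $N_0:=N_1+N_2$. For $u\geq0$ and a matrix $\Sigma\geq0$, consider
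$$
F(X_1,X_2):=u\,h(Y_2)+h(Y_1)-(1+u)\,h(X_1+Z_1+Z_2)-\Tr\big(\Sigma\,\EE[X_1X_1^T]\big).
$$
Costa, Nair, Ng and Wang \cite{CNNW} conjectured that Gaussians maximize $F$ subject to $\EE[X_2X_2^T]\leq Q$. This would have shown that Han--Kobayashi coding with Gaussian signals achieves capacity. The conjecture holds if $X_2$ is restricted to be Gaussian \cite{CNNW}, but Liu \cite{Liu} showed that it fails in general. Part (i) of the next theorem repairs it for all parameters and in all dimensions.

\begin{theorem}\label{thm:Z}
Fix $Q>0$.
\begin{enumerate}[(i)]
\item The supremum of $F(X_1,X_2)$ over all $X_1$ and all $X_2\cx N(0,Q)$ equals its supremum over Gaussian $X_1$ with $X_2\sim N(0,Q)$.
\item More generally, if $X_2\cx W$ for a centered $W$ of covariance $Q$, then $F(X_1,X_2)$ exceeds that Gaussian supremum by at most $u\,\Delta(W)$.
\item For $X_2$ as in (ii), the pair
$$
(R_1,R_2):=\Big(I(X_1;Y_1),\ \big(I(X_2;Y_2)-\Delta(W)\big)_+\Big)
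$$
lies in the Han--Kobayashi region of the $n$-letter channel with Gaussian signals of covariances $\Cov(X_1)$ and $Q$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $X:=X_1+Z_1+Z_2$, with score $\rho$ and Fisher information matrix $J$. Define
$$
K:=J^{-1}-N_0\id,\qquad C:=\Cov(X_1).
$$
By (F1) and (F4), $0\leq K\leq C$. Theorem \ref{thm:main} and \eqref{eq:mono} give
\begin{align}
I(X_2;Y_2)=h(Y_2)-h(X)\leq\frac12\log\frac{\det(K+Q+N_0\id)}{\det(K+N_0\id)}+\Delta(W). \label{eq:Z1}
\end{align}
By (F2), $\EE[Z_2|X]=N_2\rho$, so the error $Z_2-\EE[Z_2|X]$ has covariance $N_2(\id-N_2J)$. The maximum entropy property of Gaussians now gives
\begin{align}
h(Y_1)-h(X)=-I(Z_2;X)\leq\frac12\log\det(\id-N_2J)=\frac12\log\frac{\det(K+N_1\id)}{\det(K+N_0\id)}. \label{eq:Z2}
\end{align}
Add $u$ times \eqref{eq:Z1} to \eqref{eq:Z2}, and use $\Tr(\Sigma\,\EE[X_1X_1^T])\geq\Tr(\Sigma K)$. This yields
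$$
F(X_1,X_2)\leq F(X_1^*,X_2^*)+u\,\Delta(W),\qquad X_1^*\sim N(0,K),\quad X_2^*\sim N(0,Q).
$$
That proves (ii), and taking $W$ Gaussian proves (i).

For (iii), let user 1 send a private Gaussian signal of covariance $K$ and a common Gaussian signal of covariance $C-K$, and let user 2 send $N(0,Q)$. The Han--Kobayashi region \cite{HK} of this scheme is described by
\begin{gather*}
R_1\leq\frac12\log\det\Big(\id+\frac C{N_1}\Big),\qquad R_2\leq\frac12\log\frac{\det(K+Q+N_0\id)}{\det(K+N_0\id)},\\
R_1+R_2\leq\frac12\log\det\Big(\id+\frac K{N_1}\Big)+\frac12\log\frac{\det(C+Q+N_0\id)}{\det(K+N_0\id)}.
\end{gather*}
The first inequality follows from the maximum entropy property, and the second is \eqref{eq:Z1}. For the third, write
$$
I(X_1;Y_1)+I(X_2;Y_2)=\big(h(Y_1)-h(X)\big)+h(Y_2)-h(Z_1),
$$
and use \eqref{eq:Z2} together with $\Cov(Y_2)\leq C+Q+N_0\id$.
\end{proof}

The capacity region is the closure of the convex hull of the rate pairs dominated by $\frac1n(I(X_1;Y_1),I(X_2;Y_2))$, over all $n$ and all independent inputs meeting the power constraints \cite{Ahlswede}. Nair and Ng \cite{NairNg} showed that $n$-letter Gaussian signaling achieves no more than single-letter Gaussian signaling with power control. Part (iii) therefore gives a necessary condition for inputs to beat the Gaussian scheme by $\eta$ nats per letter in the second rate. No matter how $X_1$ is chosen, every centered $W$ that dominates $X_2$, has nonsingular covariance, and meets the second power constraint must have $\Delta(W)\geq\eta n$.

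\section{Closing Remarks}\label{sec:closing}

The comparison of \cite{AC} matches entropies and bounds the entropy of a sum from below. Corollary \ref{cor:comparison} matches the Fisher information of one summand, dominates the other in convex order, and bounds the increase in entropy from above. Theorem \ref{thm:main} limits how far this can fail when there is no Gaussian domination.

Several questions are left open. We do not know whether \eqref{eq:costa} holds for every $Y$ that is sub-Gaussian with proxy $K$. Theorem \ref{thm:subgaussian} and (F3) give the weaker bound $\frac12\Tr(KJ(X))$, which agrees with it to first order. We also make no claim that the remainder in \eqref{eq:main} is the best possible.

Most importantly, Theorem \ref{thm:Z} does not settle the Z-interference channel. A codebook of fixed rate is not dominated by a Gaussian of the same power, and its integrated non-Gaussianness grows in proportion to the blocklength. Our proof treats that non-Gaussianness only as a possible gain, although it also costs the second user rate. To prove the Gaussian scheme optimal along these lines, one would have to show that the cost always covers the gain at the relevant operating points.

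\end{document}
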